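\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Ellis semigroup for model sets with a polytopic window]
{Ellis enveloping semigroup for model sets\\ with a convex polytopic window}
\author{Claude}
\date{Autonomous unpublished manuscript}

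\begin{document}

\begin{abstract}
We give a short proof of Aujogue's description of the Ellis enveloping
semigroup of an almost canonical model set, including its product, its topology
and the tameness of the dynamical system. The proof rests on the rule giving the
sign of a slightly perturbed number. It does not use the almost canonical
hypothesis, so the description holds for every convex polytopic window.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the dynamical systems of \emph{model sets}, the point
patterns of $\R^d$ obtained by projecting those points of a higher dimensional
lattice which lie above a bounded \emph{window}. The translates of such a pattern
have a compact closure $\X$, the \emph{hull}, and the pointwise limits of
translations of $\X$ form the \emph{Ellis enveloping semigroup} $E(\X,\R^d)$. By
a dichotomy of Glasner and Megrelishvili \cite{GlMe}, an Ellis semigroup of a
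compact metric system contains a copy of $\beta\mathbb N$ unless all its elements
are limits of sequences from the acting group, in which case the system is called
\emph{tame}.

Explicit computations of Ellis semigroups are rare. For a Sturmian system one
finds the acting group together with a circle whose points are split in two (see
Glasner \cite[Example 4.5]{Gl}, and Piku\l a \cite{Pik} for related systems).
Aujogue \cite[Theorem 7.1]{Auj} found the higher dimensional counterpart for
\emph{almost canonical} model sets, whose window is a convex polytope with facets
in a special position relative to the lattice. The semigroup is then a finite
union of subgroups of a torus, indexed by cones, and it is first countable. His
proof introduces a locally compact internal system, describes its clopen sets and
its points, does the same for its Ellis semigroup, and returns to the hull by a
suspension theorem. The later account of Aujogue, Barge, Kellendonk and Lenz
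\cite[Section 5]{ABKL} also treats almost canonical sets, and also passes through
a discrete action and its suspension.

In this work we prove the whole of that theorem directly on the hull. There is no
internal system, no suspension and no classification of the points of $\X$. The
almost canonical hypothesis served to make this classification possible, and it
disappears with it. Apart from general topology and elementary convexity, the
only result we use is the structure of the closed subgroups of $\R^n$.

Several ingredients are borrowed. The statement, the use of the face semigroup
(see Brown \cite{Bro}), the plain cones and the idea that neighborhoods are
shaped like cones all come from \cite{Auj}. Lemma~\ref{lem:allowed} and Step~3
below are shorter versions of arguments in \cite[Section 6.3]{Auj}. Obtaining
singular patterns by pushing the window into a cone goes back to Le \cite{Le};
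see also Forrest, Hunton and Kellendonk \cite{FoHuKe}. Realizing an Ellis
semigroup inside a compact right-topological semigroup is a classical device (see
Auslander \cite{Aus}). Our contribution is to use one such semigroup to
parametrize the patterns and the transformations at the same time.

\section*{The contents of the paper}

Sections~\ref{sec:model} and~\ref{sec:face} introduce the torus $\T$ of the cut
and project scheme and the face semigroup $\fT_W$ of the window $W$. An element
$\ft$ of $\fT_W$ assigns a sign to each facet of $W$. We think of a couple
$(z,\ft)$ as the point $z\in\T$ moved infinitesimally in a direction with signs
$\ft$. In Section~\ref{sec:prep} this gives a compact topology on the semigroup
\[
Y:=\T\times\fT_W .
\]
Each $y=(z,\ft)$ defines a pattern $P(y)$: place the window at $z$ and delete the
facets on which $\ft$ is negative. The map $P$ is continuous, and it sends an
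ideal $M$ of $Y$ onto the hull.

In Section~\ref{sec:main} we show that the Ellis semigroup is the closure of
$\R^d$ in $Y$, acting on the hull by
\[
P(x)\longmapsto P(yx),\qquad x\in M .
\]
The map $P$ is far from injective, but we never need to know its fibers: the
formula is well defined because it is a pointwise limit of translations. It then
remains to compute a closure in $Y$, which is a matter of linear algebra.
Section~\ref{sec:example} gives the action and two examples.

\section{Model sets and their dynamical systems}\label{sec:model}

\subsection{Model sets}

Let $n,d\geq1$ and let $\Sigma$ be a lattice in $\R^n\times\R^d$. We assume that
it projects injectively to $\R^d$, with image $\Gamma$, and that its projection
$\Gamma^*$ to $\R^n$ is dense. Thus
$\Sigma=\{(\gamma^*,\gamma)\mid\gamma\in\Gamma\}$. We write $[w,s]$ for the class
of $(w,s)$ in the torus $\T:=\R^{n+d}/\Sigma$, and $[A]_\Sigma$ for the image in
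$\T$ of a set $A\subset\R^{n+d}$. For bounded $A\subset\R^n$, the set
\[
\fP(A):=\{\gamma\in\Gamma\mid\gamma^*\in A\}
\]
is uniformly discrete, and $\fP(\gamma^*+A)=\fP(A)+\gamma$ for all
$\gamma\in\Gamma$.

The window $W\subset\R^n$ is any compact convex polytope with nonempty interior.
With $F$ its set of facets, we write
\[
W=\{p\in\R^n\mid \ell_f(p)\leq a_f\text{ for all }f\in F\},
\]
where $\ell_f$ is a linear form equal to $a_f$ on $f$. We fix a vector $w_0$
outside the null set $\Gamma^*-\partial W$. Then $\Gamma^*$ avoids
$w_0+\partial W$, and $\Lambda_0:=\fP(w_0+W)$ is a \emph{nonsingular model set}.

\subsection{The hull and its Ellis semigroup}

Uniformly discrete subsets of $\R^d$ carry the usual \emph{local topology}
(Schlottmann \cite{Sch}). It is Hausdorff, and a basis of neighborhoods of
$\Lambda$ consists of the sets
\[
\{\Lambda'\mid(\Lambda'+r)\cap K=\Lambda\cap K\text{ for some }|r|<\eps\},
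\qquad K\subset\R^d\text{ compact},\ \eps>0 .
\]

\begin{de}
The \emph{hull} $\X$ is the closure of $\{\Lambda_0-s\mid s\in\R^d\}$. The
\emph{Ellis semigroup} $E(\X,\R^d)$ is the closure in $\X^\X$ of the translations
$\Lambda\mapsto\Lambda-s$, with composition as product. The system $(\X,\R^d)$ is
\emph{tame} if each element of $E(\X,\R^d)$ is the limit of a sequence of
translations.
\end{de}

It is standard \cite{Sch} that $\X$ is also the local isomorphism class of
$\Lambda_0$, which is how the hull is introduced in \cite{Auj}.

\section{The face semigroup of the window}\label{sec:face}

\subsection{Cone types}

On $\{-,0,+\}^F$ consider the product
\[
(\ft\,\ft')(f):=\begin{cases}\ft(f)&\text{if }\ft(f)\neq0,\\
\ft'(f)&\text{if }\ft(f)=0.\end{cases}
\]
It is associative, and the zero vector $\fo$ is its identity. For $u,p\in\R^n$
set
\[
\sigma(u):=\big(\sgn\ell_f(u)\big)_{f\in F},\qquad
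\tau(p):=\big(\sgn(a_f-\ell_f(p))\big)_{f\in F}.
\]
Under a small perturbation, a nonzero number keeps its sign, while zero takes the
sign of the perturbation. Hence, for fixed $u$ and $p$, we have the \emph{sign
rule}
\begin{equation}\label{eq:sign}
\sigma(u+v)=\sigma(u)\,\sigma(v),\qquad\tau(p-v)=\tau(p)\,\sigma(v)
\qquad\text{for all small enough }v\in\R^n .
\end{equation}
As $\sigma(\eps v)=\sigma(v)$ for $\eps>0$, the first equality shows that
$\sigma(\R^n)$ is closed under the product.

\begin{de}
The \emph{face semigroup} of $W$ is $\fT_W:=\sigma(\R^n)$. Its elements are
called \emph{cone types}, and the cone of type $\ft$ is $C_\ft:=\sigma^{-1}(\ft)$.
A \emph{chamber} is a cone type with no zero coordinate.
\end{de}

The cone $C_\ft$ is a nonempty open subset of the vector space
\[
L_\ft:=\{u\in\R^n\mid\ell_f(u)=0\text{ whenever }\ft(f)=0\}.
\]
Chambers exist, since finitely many hyperplanes do not cover $\R^n$. If $\fc$ is
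a chamber and $\ft\in\fT_W$, then $C_\fc$ is open in $\R^n$, we have
$\fc\,\ft=\fc$, and both $\ft\,\fc$ and $-\fc$ are chambers.

\subsection{The role of $\Gamma$}

A closed subgroup of $\R^n$ is the sum of a vector subspace and a discrete
subgroup of a complementary subspace \cite[Chapter VII, \S1]{Bou}. Its identity
component is therefore a vector subspace, open in the subgroup. Let $V_\ft$ be
the identity component of
\[
G_\ft:=\overline{\Gamma^*\cap L_\ft}\,.
\]
Since $V_\ft$ is open in $G_\ft$, the group $\Gamma^*\cap V_\ft$ is dense in
$V_\ft$, and there is $\rho>0$ such that
\begin{equation}\label{eq:rho}
G_\ft\cap B(0,\rho)\subset V_\ft\qquad\text{for all }\ft\in\fT_W .
\end{equation}

\begin{de}
The \emph{plain cone} of type $\ft$ is $\sC_\ft:=C_\ft\cap V_\ft$, and we put
$\sC_\ft(w,\eps):=w+(\sC_\ft\cap B(0,\eps))$. The type $\ft$ is
\emph{nontrivial} if $0\in\overline{\Gamma^*\cap C_\ft}$. The set of nontrivial
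types, which contains $\fo$, is denoted $\fT_{W,\Gamma}$.
\end{de}

\begin{lem}\label{lem:allowed}
For $w\in\R^n$ and $\ft\in\fT_W$,
\[
w\in\overline{\Gamma^*\cap(w+C_\ft)}\quad\Longleftrightarrow\quad
\sC_\ft\neq\emptyset\ \text{ and }\ w\in V_\ft+\Gamma^* .
\]
In particular $\ft$ is nontrivial exactly when $\sC_\ft\neq\emptyset$, and the
linear span $\langle\sC_\ft\rangle$ is then $V_\ft$.
\end{lem}

\begin{proof}
Suppose that $w+u_k\in\Gamma^*$ with $u_k\in C_\ft$ and $u_k\to0$. Then
$u_k-u_j\in\Gamma^*\cap L_\ft$, and letting $j\to\infty$ gives $u_k\in G_\ft$. By
\eqref{eq:rho}, $u_k\in V_\ft$ for large $k$. So $u_k\in\sC_\ft$ and
$w\in V_\ft+\Gamma^*$.

Conversely, if $w\in V_\ft+\Gamma^*$, then $(\Gamma^*-w)\cap V_\ft$ is dense in
$V_\ft$. If moreover $\sC_\ft\neq\emptyset$, this dense set meets each of the
nonempty open subsets $\sC_\ft\cap B(0,\eps)$ of $V_\ft$.

For the last sentence take $w=0$, and recall that $\sC_\ft$ is open in $V_\ft$.
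\end{proof}

\section{Preparatory results on a semigroup above the torus}\label{sec:prep}

\subsection{Its topology}

Let $Y:=\T\times\fT_W$, with product $(z,\ft)(z',\ft'):=(z+z',\ft\,\ft')$. A
vector $s\in\R^d$ defines the central element $\hat s:=([0,s],\fo)$. For
$y=(z,\ft)\in Y$ and $\eps>0$, put
\[
U_\eps(y):=\big\{(z+[u,r],\ft')\in Y\ \big|\ |u|<\eps,\ |r|<\eps,\
\sigma(u)\,\ft'=\ft\big\}.
\]

\begin{prop}\label{prop:Y}
There is a topology on $Y$ in which the sets $U_\eps(y)$, $\eps>0$, form a basis
of open neighborhoods of each point $y$. It is first countable and compact, and
$y\mapsto yx$ is continuous for every $x\in Y$.
\end{prop}

\begin{proof}
The sets $U_\eps(y)$ contain $y$ and increase with $\eps$. Let
$y'=(z+[u,r],\ft')\in U_\eps(y)$, with $u,r$ as in the definition. If $u'$ is
small and $\sigma(u')\ft''=\ft'$, then \eqref{eq:sign} gives
\[
\sigma(u+u')\,\ft''=\sigma(u)\,\sigma(u')\,\ft''=\sigma(u)\,\ft'=\ft .
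\]
So $U_\delta(y')\subset U_\eps(y)$ for small $\delta$, and we have a first
countable topology. A point of $\T$ near $0$ has a unique small representative.
Hence $(z_\lambda,\ft_\lambda)\to(z,\ft)$ if and only if one can write
\begin{equation}\label{eq:conv}
z_\lambda=z+[u_\lambda,r_\lambda]\quad\text{with }(u_\lambda,r_\lambda)\to0
\text{ and, eventually, }\sigma(u_\lambda)\,\ft_\lambda=\ft .
\end{equation}
Any net has a subnet along which $z_\lambda=z+[u_\lambda,r_\lambda]$ with
$(u_\lambda,r_\lambda)\to0$, as $\T$ is compact. It has a further subnet along
which $\sigma(u_\lambda)\ft_\lambda$ is constant, as $\fT_W$ is finite. So $Y$ is
compact. Finally $U_\eps(y)\,x\subset U_\eps(yx)$ by associativity.
\end{proof}

\subsection{The associated patterns}

For $\ft\in\fT_W$ let
\[
W_\ft:=\{p\in\R^n\mid\tau(p)\,\ft\text{ has no negative coordinate}\}.
\]
This is the polytope $W$ with the facets $f$ such that $\ft(f)=-$ removed, so
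$\mathring W\subset W_\ft\subset W$. For $y=([w,s],\ft)\in Y$ we define
\[
P(y):=\fP(w+W_\ft)-s .
\]
This does not depend on the representative $(w,s)$, and $P(\hat s\,y)=P(y)-s$ for
all $s\in\R^d$ and $y\in Y$.

\begin{prop}\label{prop:cont}
The map $P$ is continuous.
\end{prop}

\begin{proof}
Fix $y=([w,s],\ft)$ and a compact set $K\subset\R^d$. Let $\delta\leq1$ and let
$y'=([w+u,s+r],\ft')$ with $|u|,|r|<\delta$ and $\sigma(u)\ft'=\ft$. The patterns
$P(y)$ and $P(y')+r$ are both contained in $\fP(w+W+B(0,1))-s$, which has only
finitely many points $\gamma-s$ in $K$. For $\delta$ small enough, each of the
corresponding vectors $p=\gamma^*-w$ satisfies, by \eqref{eq:sign},
\[
\tau(p-u)\,\ft'=\tau(p)\,\sigma(u)\,\ft'=\tau(p)\,\ft .
\]
So $p-u\in W_{\ft'}$ if and only if $p\in W_\ft$. This says that
$(P(y')+r)\cap K=P(y)\cap K$.
\end{proof}

Let $M:=\{(z,\fc)\in Y\mid\fc\text{ is a chamber}\}$. It is an ideal of $Y$.

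\begin{prop}\label{prop:hull}
The hull is $\X=P(M)$.
\end{prop}

\begin{proof}
If $y\notin M$, then $U_\eps(y)$ misses $M$, since $\sigma(u)\fc$ is a chamber
whenever $\fc$ is. So $M$ is compact and $P(M)$ is closed. Choose a chamber
$\fc_0$ and let $x_0:=([w_0,0],\fc_0)$. By nonsingularity $P(x_0)=\Lambda_0$, so
it suffices to show that the orbit $\{\hat s\,x_0\mid s\in\R^d\}$ is dense in
$M$.

Let $x=([w,s],\fc)\in M$ and $\eps>0$. As $\Gamma^*$ is dense, there is
$\gamma\in\Gamma$ with $u:=w_0+\gamma^*-w\in C_\fc\cap B(0,\eps)$. Then
$\sigma(u)\fc_0=\fc$, so the point
$([w_0,s-\gamma],\fc_0)=([w+u,s],\fc_0)$ of the orbit lies in $U_\eps(x)$.
\end{proof}

\begin{prop}\label{prop:faithful}
If $y,y'\in Y$ satisfy $P(yx)=P(y'x)$ for all $x\in M$, then $y=y'$.
\end{prop}

\begin{proof}
First, the pattern $P(z,\ft)$ determines $z$. Indeed, suppose that
$\fP(w+W_\ft)-s=\fP(w'+W_{\ft'})-s'$. These sets are nonempty, so
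$s-s'\in\Gamma$, and after changing the representative $(w',s')$ we may assume
$s=s'$. Applying the map $\gamma\mapsto\gamma^*$ and taking closures gives
$w+W=w'+W$. Since $W$ is bounded, $w=w'$.

We may thus write $y=(z,\ft)$ and $y'=(z,\ft')$. Let $f$ be a facet, $p$ a point
of $f$ lying on no other facet, and $\fc$ a chamber. For $x=([-p,0]-z,\fc)$ we
have $P(yx)=\fP(W_{\ft\fc}-p)$, and this pattern contains $0$ if and only if
$(\ft\,\fc)(f)=+$. The same holds for $y'$, so $(\ft\,\fc)(f)=(\ft'\fc)(f)$.
Replacing $\fc$ by $-\fc$, we see that this holds for both values of $\fc(f)$,
which forces $\ft(f)=\ft'(f)$.
\end{proof}

\section{Main result on the Ellis semigroup of the hull}\label{sec:main}

\subsection{The statement}

We say that $g\in E(\X,\R^d)$ has \emph{coordinates} $(z,\ft)\in\T\times\fT_W$ if
it is the limit of translations by vectors $s_\lambda$ such that
\[
[0,s_\lambda]=z+[u_\lambda,r_\lambda],\qquad(u_\lambda,r_\lambda)\to0,\qquad
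u_\lambda\in C_\ft .
\]
In words, these vectors tend to $z$ in the torus, and they approach it through
the cone $C_\ft$. By \eqref{eq:conv}, this amounts to
$\hat s_\lambda\to(z,\ft)$ in $Y$.

\begin{theo}\label{theo:main}
Let the window $W$ be a compact convex polytope with nonempty interior. Each
$g\in E(\X,\R^d)$ has unique coordinates $(z_g,\ft_g)$, and
$g\mapsto(z_g,\ft_g)$ is a semigroup isomorphism from $E(\X,\R^d)$ onto the
subsemigroup
\begin{equation}\label{eq:image}
\bigsqcup_{\ft\in\fT_{W,\Gamma}}
\big[\langle\sC_\ft\rangle\times\R^d\big]_\Sigma\times\{\ft\}
\end{equation}
of $\T\times\fT_{W,\Gamma}$. A net with coordinates $(z_\lambda,\ft_\lambda)$
converges to the element with coordinates $(z,\ft)$ if and only if there are
representatives $z_\lambda=[w_\lambda,s_\lambda]$ and $z=[w,s]$ for which:
\begin{enumerate}
\item $s_\lambda\to s$;
\item for every $\eps>0$ and all large enough $\lambda$, there is
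$\delta_\lambda>0$ with
$\sC_{\ft_\lambda}(w_\lambda,\delta_\lambda)\subset\sC_\ft(w,\eps)$.
\end{enumerate}
The space $E(\X,\R^d)$ is first countable, and $(\X,\R^d)$ is tame.
\end{theo}

\begin{rem}
For almost canonical windows this is \cite[Theorem 7.1]{Auj}, up to the following
conventions. There, signs are indexed by the hyperplanes $\ker\ell_f$, which
gives the same cones and the same product. Transformations act there on the
right, so $g.h$ is our $h\circ g$. The translation by $\gamma\in\Gamma$ is given
there the internal coordinate $\gamma^*$, whereas for us it is $-\gamma^*$, in
accordance with $\fP(w+W)-\gamma=\fP(w-\gamma^*+W)$.
\end{rem}

\subsection{The proof}

Let $S$ be the closure of $\{\hat s\mid s\in\R^d\}$ in $Y$. It is compact and
first countable. It is also a subsemigroup: for $y'\in S$, continuity of right
multiplications gives first $\hat s\,y'=y'\hat s\in S$ for every $s$, and then
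$Sy'\subset S$.

\subsubsection*{Step 1: The isomorphism with $S$}

Let $y\in S$, and choose a sequence $\hat s_k\to y$. By
Propositions~\ref{prop:Y} and~\ref{prop:cont}, for every $x\in M$,
\[
P(x)-s_k=P(\hat s_k\,x)\longrightarrow P(yx).
\]
Since $\X=P(M)$ and $yx\in M$, the translations by $s_k$ converge pointwise on
$\X$ to a map $g_y\in E(\X,\R^d)$, which satisfies
\begin{equation}\label{eq:action}
g_y(P(x))=P(yx)\qquad\text{for all }x\in M .
\end{equation}
This formula shows that $y\mapsto g_y$ is a semigroup morphism, and that it is
continuous because each map $y\mapsto P(yx)$ is. It is injective by
Proposition~\ref{prop:faithful}. Its image is compact and contains the
translations $g_{\hat s}$, so it is all of $E(\X,\R^d)$. A continuous bijection
from a compact space to a Hausdorff space is a homeomorphism. Thus $E(\X,\R^d)$
is isomorphic and homeomorphic to $S$.

In particular $E(\X,\R^d)$ is first countable, and each of its elements is the
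limit of a sequence of translations. Moreover the translations by $s_\lambda$
converge to $g_y$ exactly when $\hat s_\lambda\to y$, so $y$ is the unique couple
of coordinates of $g_y$.

\subsubsection*{Step 2: The elements of $S$}

A point $y=([w,s],\ft)$ lies in $S$ if and only if each $U_\eps(y)$ contains an
element of $[\{0\}\times\R^d]_\Sigma\times\{\fo\}$. The class $[w+u,s+r]$ belongs
to $[\{0\}\times\R^d]_\Sigma$ exactly when $w+u\in\Gamma^*$, and
$\sigma(u)\fo=\ft$ means $u\in C_\ft$. Hence $y\in S$ if and only if
$w\in\overline{\Gamma^*\cap(w+C_\ft)}$. By Lemma~\ref{lem:allowed},
\begin{equation}\label{eq:S}
([w,s],\ft)\in S\quad\Longleftrightarrow\quad
\ft\in\fT_{W,\Gamma}\ \text{ and }\ w\in V_\ft+\Gamma^* ,
\end{equation}
and $V_\ft=\langle\sC_\ft\rangle$ for such $\ft$. So $S$ is the set
\eqref{eq:image}. Its projection $\fT_{W,\Gamma}$ is therefore a semigroup.

\subsubsection*{Step 3: The convergence of nets}

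Consider points $([w_\lambda,s_\lambda],\ft_\lambda)$ and $([w,s],\ft)$ of $S$,
and put $u_\lambda:=w_\lambda-w$. In view of \eqref{eq:conv}, it remains to check
that condition (2) is equivalent to
\[
(2')\qquad u_\lambda\to0\quad\text{and, eventually,}\quad
\sigma(u_\lambda)\,\ft_\lambda=\ft .
\]

Assume (2) and let $\eps>0$. For large $\lambda$, every small enough $v$ in the
nonempty cone $\sC_{\ft_\lambda}$ satisfies $u_\lambda+v\in C_\ft\cap B(0,\eps)$.
Letting $v\to0$ gives $|u_\lambda|\leq\eps$ and, by \eqref{eq:sign},
$\sigma(u_\lambda)\ft_\lambda=\ft$.

Assume $(2')$ and let $\eps>0$. Take $\lambda$ so large that
$|u_\lambda|<\min(\eps,\rho)$ and $\sigma(u_\lambda)\ft_\lambda=\ft$. Wherever
$\ft$ vanishes, both factors vanish. So $u_\lambda\in L_\ft$ and
$L_{\ft_\lambda}\subset L_\ft$, whence $V_{\ft_\lambda}\subset V_\ft$. By
\eqref{eq:S} it follows that
\[
u_\lambda\in(V_\ft+\Gamma^*)\cap L_\ft=V_\ft+(\Gamma^*\cap L_\ft)\subset G_\ft ,
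\]
and \eqref{eq:rho} gives $u_\lambda\in V_\ft$. For every small enough
$v\in\sC_{\ft_\lambda}$, the vector $u_\lambda+v$ then lies in
$V_\ft\cap B(0,\eps)$, and by \eqref{eq:sign} its type is
$\sigma(u_\lambda)\ft_\lambda=\ft$. So $w_\lambda+v\in\sC_\ft(w,\eps)$, which is
(2). Theorem~\ref{theo:main} is proved. \qed

\section{The Ellis action and an explicit computation}\label{sec:example}

\subsection{The action on the hull}

The proof has also produced the action. By \eqref{eq:action}, the transformation
$g$ with coordinates $([w',s'],\ft)$ is given by
\[
\fP(w+W_\fc)-s\ \longmapsto\ \fP(w+w'+W_{\ft\fc})-(s+s')
\]
for every chamber $\fc$. It moves the window, keeps the facets on which $\ft$ is
positive, deletes those on which $\ft$ is negative, and leaves the status of the
others unchanged. In particular $z_g$ is the translation that $g$ induces on $\T$
through the torus parametrization $P(z,\fc)\mapsto z$ of \cite{Sch}.

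\subsection{Two octagons}

In the Ammann--Beenker scheme, $n=d=2$ and
$\Gamma^*=\mathbb Z[\zeta]\subset\mathbb C$ with $\zeta=e^{i\pi/4}$. The window
is a regular octagon with sides parallel to the four lines $H_k=\R\zeta^k$,
$0\leq k\leq 3$. The cones are the origin, eight half-lines and eight open
sectors. Each $H_k$ contains the dense subgroup $\mathbb Z[\sqrt2]\,\zeta^k$ of
points of $\Gamma^*$, so $V_\ft=L_\ft$ for every $\ft$. The Ellis semigroup
therefore consists of the translations, two copies of each of the four groups
$[H_k\times\R^2]_\Sigma$, and eight copies of $\T$, as found in
\cite[Section 7.3]{Auj}.

Now rotate the octagon. For all but countably many angles, no side is parallel to
a nonzero vector of $\Gamma^*$. Such a window is not almost canonical, since that
property requires the translates of each facet by the vectors of $\Gamma^*$
parallel to it to cover a hyperplane. Theorem~\ref{theo:main} still applies. The
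half-lines now have $V_\ft=\{0\}$ and empty plain cones, so the Ellis semigroup
consists of the translations and eight copies of $\T$.

\end{document}
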